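\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\tup}[1]{\mathbf{#1}}
\DeclareMathOperator{\Clo}{Clo}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Len}{l}
\DeclareMathOperator{\Ht}{h}

\title[Short terms by interpolation]{Short term representations in supernilpotent algebras by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aichinger, Mudrinski and Opr\v{s}al proved that the term functions of a finite supernilpotent algebra in a congruence modular variety have representations of polynomial length and of logarithmic height. We derive this directly from the term condition and Gumm's identities, without commutator theory. The main step is an interpolation formula that holds in every algebra with a Mal'cev term.
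\end{abstract}

\maketitle

\section{Motivation}

The \emph{length} $\len(t)$ of a term $t$ counts the occurrences of variables and operation symbols in $t$. For a finite algebra $\A$, let $\Len_\A(n)$ be the least $L$ such that each $n$-ary term function of $\A$ is induced by a term of length at most $L$. Aichinger, Mudrinski and Opr\v{s}al \cite{AMO} studied how fast this sequence grows and how much it depends on the basic operations. They introduced the following notion.

\begin{definition}
A finite algebra $\A$ of finite type is \emph{resilient} if, whenever $\B$ is an algebra of finite type with the same universe and the same term functions, each of $\Len_\A(n)$ and $\Len_\B(n)$ is bounded by a polynomial in the other.
\end{definition}

The growth is exponential when $\A$ is \emph{primal}, that is, when all operations on its universe are term functions.

\begin{theorem}[{\cite[Theorem~1.2]{AMO}}]\label{thm:primal}
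For every finite primal algebra $\A$ of finite type with $|A|\ge2$, there are reals $c_1,c_2>0$ with $2^{c_1n}\le\Len_\A(n)\le2^{c_2n}$ for all $n\ge1$.
\end{theorem}

We include a short proof in Section~\ref{sec:primal}. Our real subject is the main result of \cite{AMO}, which says that supernilpotency (Definition~\ref{def:spn}) forces polynomial growth. Here the type may be infinite.

\begin{theorem}[{\cite[Theorem~1.4]{AMO}}]\label{thm:main}
Suppose that the finite algebra $\A$ is supernilpotent, lies in a congruence modular variety, and has $|A|\ge2$. Then some polynomial $q$ satisfies $n-1\le\Len_\A(n)\le q(n)$ for all $n\ge1$.
\end{theorem}

\begin{corollary}[{\cite[Corollary~1.5]{AMO}}]\label{cor:res}
In a congruence modular variety of finite type, all finite supernilpotent algebras are resilient.
\end{corollary}

Section~\ref{sec:spn} contains a new proof of these two results and of the logarithmic height bound \cite[Theorem~4.5]{AMO}. Let $k$ be the degree of supernilpotency. We first construct a Mal'cev term $m$. Next, one application of the term condition shows that an $n$-ary term function is determined by at most $n^k$ minors, each in at most $k+1$ variables. Finally, if the operators $P$ and $Q$ reproduce the first and the second half of these minors, and commute with taking minors, then
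\[
  f\longmapsto m(Pf,\,QPf,\,Qf)
\]
reproduces all of them. Repeated halving therefore writes $f$ as a tree of $m$'s of depth $\lceil k\log_2n\rceil$ with term functions in at most $k+1$ variables at its leaves.

The proof in \cite{AMO} takes the Mal'cev term from a theorem of Wires \cite{Wi}, and its key identity from Opr\v{s}al's theory of strong cube terms and higher commutator relations \cite{Op}. It then solves a recursion on the arity, and passes from height to length by showing that the clone is finitely generated. None of this is needed below. The only result that we quote is Gumm's characterization of congruence modularity by identities. A reader who takes the Mal'cev term for granted, as \cite{AMO} does, may also skip our longest proof, that of Lemma~\ref{lem:malcev}.

The closest earlier interpolation arguments are those of Wires \cite[Section~3]{Wi} and Kompatscher \cite[Lemma~2.1]{Ko}; see also \cite[Lemma~14.6]{FM}. They use nilpotency to obtain a loop, and then write a polynomial function as a left-associated product of absorbing polynomials. Such a product does not directly give a short term, since the term defining the multiplication may repeat its variables. Our formula is balanced and needs no division. It is the Mal'cev analogue of the Boolean sum $P+Q-QP$ of commuting projectors, which is familiar from Gordon's work in approximation theory \cite{Go}. The sources of the other ingredients are given next to the lemmas concerned.

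\section{Notation and general bounds}

We put $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$, and we write $\Clo_n\A$ for the set of $n$-ary term functions of $\A$. A term and the function it induces are denoted by the same letter. A \emph{polynomial function} arises from a term function by fixing some of its arguments. A \emph{Mal'cev term} of $\A$ is a term $m$ for which $\A$ satisfies $m(x,y,y)\approx x\approx m(y,y,x)$.

Variables have \emph{height} $0$, and $\hgt(F(t_1,\dots,t_s))=1+\max_i\hgt(t_i)$ for an operation symbol $F$, where $\max\emptyset=0$. For a term function $f$, let $\len_\A(f)$ and $\hgt_\A(f)$ be the least length and the least height of a term inducing $f$. Then $\Len_\A(n)$ is the maximum of $\len_\A$ on $\Clo_n\A$, and we define $\Ht_\A(n)$ as the maximum of $\hgt_\A$ on this set. Both maxima exist for every finite algebra, whatever its type, because $\Clo_n\A$ is finite.

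Substituting terms $t_1,\dots,t_s$ for the variables of $t$ replaces some leaves of the tree of $t$ by the trees of the $t_i$. Hence
\begin{equation}\label{eq:subst}
\begin{aligned}
  \len(t(t_1,\dots,t_s))&\le\len(t)\cdot\max_i\len(t_i),\\
  \hgt(t(t_1,\dots,t_s))&\le\hgt(t)+\max_i\hgt(t_i).
\end{aligned}
\end{equation}

\section{Primal algebras}\label{sec:primal}

For the upper bound we use Shannon's expansion \cite{Sh}. The lower bound is the counting argument of \cite{AMO}.

\begin{proof}[Proof of Theorem~\ref{thm:primal}]
Let $A=\{a_1,\dots,a_u\}$, and choose a term $s$ with $s(a_i,y_1,\dots,y_u)=y_i$ for all $i\in[u]$ and $y_1,\dots,y_u\in A$. Every $(n+1)$-ary operation $f$ satisfies
\[
  f(\tup x,z)=s\bigl(z,f(\tup x,a_1),\dots,f(\tup x,a_u)\bigr).
\]
By primality and \eqref{eq:subst}, $\Len_\A(n+1)\le\len(s)\Len_\A(n)$, which gives $c_2$.

If there are $r$ operation symbols, then writing terms in prefix notation and padding with blanks shows that $2^{2^n}\le(n+r+1)^{\Len_\A(n)}$. Thus $\Len_\A(n)\ge2^{n/2}$ for all large $n$. Moreover, $\Len_\A(n)\ge2$ for every $n$, since a transposition of $A$ applied to $x_1$ is neither a projection nor constant. These two facts give $c_1$.
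\end{proof}

\section{Supernilpotent algebras}\label{sec:spn}

We use the same definition as \cite{AMO}, namely the term condition expressing that the $(k+1)$-ary commutator $[1_\A,\dots,1_\A]$ is $0_\A$. Given tuples $\tup a_i,\tup b_i\in A^{n_i}$ for $i\in[k+1]$, a \emph{vertex} is one of the $2^{k+1}$ ways to choose $\tup a_i$ or $\tup b_i$ for each $i$. The \emph{top vertex} chooses $\tup b_i$ for every $i$.

\begin{definition}\label{def:spn}
Let $k\in\N$. An algebra $\A$ is \emph{supernilpotent of degree $k$} if the following holds for all such tuples and all term functions $t$ of arity $\sum_i n_i$. If the equation
\[
  t(\tup x_1,\dots,\tup x_k,\tup a_{k+1})=t(\tup x_1,\dots,\tup x_k,\tup b_{k+1})
\]
holds for the $2^k-1$ choices of $\tup x_i\in\{\tup a_i,\tup b_i\}$ in which some $\tup a_i$ is chosen, then it also holds for $\tup x_1=\tup b_1,\dots,\tup x_k=\tup b_k$. An algebra is \emph{supernilpotent} if it is supernilpotent of some degree.
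\end{definition}

The implication is automatic when $\tup a_i=\tup b_i$ for some $i$, so it does not matter whether this case is allowed. It extends to polynomial functions, since constants can be appended to both $\tup a_{k+1}$ and $\tup b_{k+1}$. We shall need only the following special case.
\begin{equation}\tag{$*$}\label{eq:star}
\parbox{0.82\textwidth}{\itshape If a polynomial function takes one and the same value at all vertices other than the top vertex, then it takes this value at the top vertex too.}
\end{equation}
In the terminology of Kearnes and Szendrei \cite{KS}, this says that $\A$ has no $(k+1)$-dimensional snags.

By Gumm's theorem \cite{Gu}, a variety is congruence modular if and only if it has ternary terms $d_0,\dots,d_r,p$ satisfying
\begin{gather}
  d_0(x,y,z)\approx x,\qquad d_i(x,y,x)\approx x\quad(0\le i\le r),\label{eq:g1}\\
  \begin{aligned}
    d_i(x,z,z)&\approx d_{i+1}(x,z,z)&&\text{for even } i<r,\\
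    d_i(x,x,z)&\approx d_{i+1}(x,x,z)&&\text{for odd } i<r,
  \end{aligned}\label{eq:g2}\\
  d_r(x,z,z)\approx p(x,z,z),\qquad p(x,x,z)\approx z.\label{eq:g3}
\end{gather}

The statement of our first lemma is known from commutator theory \cite{Wi,Mo}. The direct proof below borrows two devices. Composing $k$ unary polynomials with parameters in order to apply \eqref{eq:star} occurs in the proof of \cite[Lemma~2.2]{KS}. The iteration of $p$ is the classical one used for solvable algebras \cite[Chapter~6]{FM}.

\begin{lemma}\label{lem:malcev}
Every supernilpotent algebra $\A$ in a congruence modular variety has a Mal'cev term.
\end{lemma}

\begin{proof}
Let $k$ be the degree, and fix $o\in A$. For $c\in A$ and a word $\tup w=y_1\cdots y_l$ over $A$, let $c\cdot_i\tup w$ be the result of applying to $c$ the maps $z\mapsto d_i(o,y_1,z)$, \dots, $z\mapsto d_i(o,y_l,z)$ in this order. This is a polynomial function of $\tup w$ and $c$, and $o\cdot_i\tup w=o$ by \eqref{eq:g1}. We show by induction on $i\le r$ that
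\begin{equation}\label{eq:kill}
  c\cdot_i\tup w=o\quad\text{for all $c\in A$ and all words $\tup w$ of length $k^i$.}
\end{equation}

For $i=0$ this follows from \eqref{eq:g1}. Assume it for some $i<r$. By \eqref{eq:g2}, for each $z\in A$ there is a letter $y\in\{o,z\}$ with $d_{i+1}(o,y,z)=d_i(o,y,z)$. Starting from any $e\in A$ and choosing $k^i$ successive letters in this way, we get a word $\tup u(e)$ with
\[
  e\cdot_{i+1}\tup u(e)=e\cdot_i\tup u(e)=o.
\]
Now let $c\in A$, and let $\tup w=\tup b_1\cdots\tup b_k$, where each $\tup b_j$ has length $k^i$. Put $\tup a_j=\tup u(c\cdot_{i+1}\tup b_1\cdots\tup b_{j-1})$, and consider the polynomial function
\[
  t(\tup x_1,\dots,\tup x_k,z)=z\cdot_{i+1}\tup x_1\cdots\tup x_k
\]
at the vertices given by $\tup x_j\in\{\tup a_j,\tup b_j\}$ and $z\in\{o,c\}$. If $z=o$, its value is $o$. If $z=c$ and $j$ is the first index for which $\tup a_j$ is chosen, then $o$ is reached at the end of the $j$-th block and is never left. By \eqref{eq:star}, the value $c\cdot_{i+1}\tup w$ at the top vertex is $o$ as well. This proves \eqref{eq:kill}.

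Define $m_0(x,y,z)=z$ and $m_{j+1}(x,y,z)=p(x,m_j(x,y,y),m_j(x,y,z))$. By \eqref{eq:g3} and induction, $m_j(x,x,z)\approx z$ for all $j$. Again by \eqref{eq:g3}, the elements $c_j=m_j(o,c,c)$ satisfy $c_0=c$ and $c_{j+1}=d_r(o,c_j,c_j)$. For $N=k^r$, \eqref{eq:kill} now gives $m_N(o,c,c)=c\cdot_r c_0\cdots c_{N-1}=o$. Since $o$ and $c$ were arbitrary, $m_N$ is a Mal'cev term.
\end{proof}

For $f\in\Clo_n\A$ and $S\subseteq[n]$, let $f_S\in\Clo_n\A$ be the \emph{minor} obtained from $f$ by substituting $x_1$ for every $x_i$ with $i\notin S$. It is induced by a term in at most $|S|+1$ variables. For all $f,g,h\in\Clo_n\A$ and every ternary term $m$, we have
\begin{equation}\label{eq:minor}
  (f_S)_T=f_{S\cap T},\qquad m(f,g,h)_T=m(f_T,g_T,h_T).
\end{equation}

The next lemma is also known in substance. It underlies the identity test of Aichinger and Mudrinski \cite{AM}, and its proof amounts to checking the two-term form of the term condition (cf.\ \cite{Op,Mo}).

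\begin{lemma}\label{lem:unique}
Let $\A$ be supernilpotent of degree $k$ with a Mal'cev term $m$, and let $f,g\in\Clo_n\A$. If $f_S=g_S$ for all $S\subseteq[n]$ with $1\le|S|\le k$, then $f=g$.
\end{lemma}

\begin{proof}
Otherwise, choose $\tup b\in A^n$ with $f(\tup b)\ne g(\tup b)$ such that $D=\{i:b_i\ne b_1\}$ is as small as possible. For $S\supseteq D$ we have $f_S(\tup b)=f(\tup b)\ne g(\tup b)=g_S(\tup b)$, so $|D|>k$. For $k+1$ of the indices $i\in D$, let $x_i$ range over $\{b_1,b_i\}$, and fix all other coordinates as in $\tup b$. By minimality, $f$ and $g$ agree at all resulting vertices except the top vertex $\tup b$. Hence the polynomial function $m(f(\tup x),g(\tup x),g(\tup b))$ has the value $g(\tup b)$ at all these vertices, and the value $f(\tup b)$ at the top. This contradicts \eqref{eq:star}.
\end{proof}

It remains to build a short term with prescribed minors. This step does not use supernilpotency.

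\begin{lemma}\label{lem:interp}
Let $\A$ be a finite algebra with a Mal'cev term $m$, let $j\ge0$, and let $S_1,\dots,S_{2^j}$ be subsets of $[n]$ of size at most $k$, not necessarily distinct. Then there is a map $I\colon\Clo_n\A\to\Clo_n\A$ such that for every $f\in\Clo_n\A$:
\begin{enumerate}
\item\label{it:comm} $(If)_T=I(f_T)$ for all $T\subseteq[n]$;
\item\label{it:int} $(If)_S=f_S$ for all $S\in\{S_1,\dots,S_{2^j}\}$;
\item\label{it:size} $\len_\A(If)\le\len(m)^j\Len_\A(k+1)$ and $\hgt_\A(If)\le j\hgt(m)+\Ht_\A(k+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$, put $If=f_{S_1}$. Then \eqref{it:comm} and \eqref{it:int} follow from \eqref{eq:minor}, and \eqref{it:size} holds because $f_{S_1}$ involves at most $k+1$ variables.

For $j>0$, let $P$ and $Q$ be the maps obtained for the first and the second half of the list, and put
\[
  If=m(Pf,\,QPf,\,Qf).
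\]
By \eqref{eq:minor}, $I$ inherits \eqref{it:comm} from $P$ and $Q$. Each of the three arguments of $m$ lies in the image of $P$ or of $Q$, and so satisfies the bounds \eqref{it:size} for $j-1$. Hence \eqref{eq:subst} gives \eqref{it:size} for $j$.

To prove \eqref{it:int}, suppose first that $S$ is in the first half. Then $(Pf)_S=f_S$, and therefore $(QPf)_S=Q((Pf)_S)=Q(f_S)=(Qf)_S$. Thus
\[
  (If)_S=m\bigl(f_S,(Qf)_S,(Qf)_S\bigr)=f_S.
\]
If $S$ is in the second half, then \eqref{it:int} for $Q$, applied to $Pf$ and to $f$, gives
\[
  (If)_S=m\bigl((Pf)_S,(Pf)_S,f_S\bigr)=f_S.\qedhere
\]
\end{proof}

The last two lemmas yield explicit versions of \cite[Theorem~4.5 and Corollary~4.6]{AMO}.

\begin{theorem}\label{thm:bounds}
Let $\A$ be a finite algebra that is supernilpotent of degree $k$ and has a Mal'cev term $m$. Then for all $n\in\N$,
\begin{align*}
  \Len_\A(n)&\le\len(m)^{\lceil k\log_2n\rceil}\Len_\A(k+1),\\
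  \Ht_\A(n)&\le\lceil k\log_2n\rceil\hgt(m)+\Ht_\A(k+1).
\end{align*}
\end{theorem}

\begin{proof}
Let $j=\lceil k\log_2n\rceil$. Every $S\subseteq[n]$ with $1\le|S|\le k$ is the set of entries of a tuple in $[n]^k$, so there are at most $n^k\le2^j$ such sets. List them all, with repetitions to reach length $2^j$, and take $I$ from Lemma~\ref{lem:interp}. By \eqref{it:int} and Lemma~\ref{lem:unique}, $If=f$ for every $f\in\Clo_n\A$. Now apply \eqref{it:size}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ be the degree of supernilpotency, let $m$ be the Mal'cev term from Lemma~\ref{lem:malcev}, and put $\lambda=\len(m)$. Theorem~\ref{thm:bounds} gives the upper bound with
\[
  q(n)=\lambda\,\Len_\A(k+1)\,n^{\lceil k\log_2\lambda\rceil}.
\]

For the lower bound we follow \cite{AMO}. Let $s$ be the odd member of $\{n-1,n\}$, and let
\[
  t=m(\cdots m(m(x_1,x_2,x_3),x_4,x_5)\cdots,x_{s-1},x_s),
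\]
with $t=x_1$ if $s=1$. Take $a\ne b$ in $A$. On the tuple consisting of $i$ entries $a$ followed by $s-i$ entries $b$, where $0\le i\le s$, the value of $t$ is $a$ for odd $i$ and $b$ for even $i$. Thus $t$ depends on each of $x_1,\dots,x_s$. Every term inducing the same $n$-ary function contains these variables, so $\Len_\A(n)\ge s\ge n-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:res}]
Let $\A$ be such an algebra, and let $\B$ have the same universe and term functions. If $|A|=1$, both length sequences are constantly $1$. Otherwise Theorem~\ref{thm:main} applies to both algebras, because the term condition and the existence of Gumm's terms depend only on the term functions. With the nondecreasing polynomial $q$ found above, we get $\Len_\A(n)\le q(n)\le q(\Len_\B(n)+1)$. The same argument applies with $\A$ and $\B$ exchanged.
\end{proof}

\end{document}
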